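\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof}\quad}{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\PAR}{\operatorname{PAR}}
\newcommand{\PMEPR}{\operatorname{PMEPR}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The arrays of size $\bm{2}^{(m)}$ with least peak power are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard Golay sequences and arrays are valued because their peak power is at most twice their mean power. We show that they are optimal and unique in this respect. Every array of size $2\times2\times\cdots\times2$ with entries of modulus one has peak-to-average power ratio at least $2$, and equality holds only for the standard Golay arrays. No complementary partner is assumed. For sequences of length $2^m$ we deduce that, over every sufficiently large alphabet, the Davis--Jedwab cosets are the only cosets of the first-order Reed--Muller code with peak-to-mean envelope power ratio at most $2$. We also show that, for every $m$, they are the only quaternary cosets that consist of Golay sequences.
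\end{abstract}

\section{Introduction}

Complementary sequences go back to Golay \cite{Golay}. Let $\zeta=e^{2\pi i/q}$, and attach to a sequence $s$ of length $N$ over $\Z_q$ the polynomial $S(z)=\sum_t\zeta^{s(t)}z^t$. Two such sequences form a \emph{Golay complementary pair} if their aperiodic autocorrelations cancel at all nonzero shifts, or equivalently if
\[
|S_1(z)|^2+|S_2(z)|^2=2N\qquad(|z|=1).
\]
A member of such a pair is a \emph{Golay complementary sequence} (GCS). The \emph{peak-to-mean envelope power ratio} (PMEPR) of $s$ is $N^{-1}\max_{|z|=1}|S(z)|^2$, so a GCS has PMEPR at most $2$. The PMEPR of a set of sequences is the largest PMEPR of a member.

A function $f:\{0,1\}^m\to\Z_q$ gives a sequence of length $2^m$ through $t=\sum_k2^{k-1}x_k$. The affine functions form the first-order Reed--Muller code $\RM_q(1,m)$. For even $q$, the function $f$ is \emph{standard} if
\begin{equation}\label{eq:stdq}
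f(x)=\frac q2\sum_{k=1}^{m-1}x_{\sigma(k)}x_{\sigma(k+1)}+\sum_{k=1}^mc_kx_k+c_0
\end{equation}
for a permutation $\sigma$ and constants $c_k\in\Z_q$. Davis and Jedwab \cite{DJ} (for $q=2^h$) and Paterson \cite{Paterson} (for all even $q$) proved that standard functions give GCSs. For $m\ge2$ these fill $m!/2$ cosets of $\RM_q(1,m)$, the \emph{Davis--Jedwab cosets}, which underlie a family of codes for multicarrier transmission.

Non-standard quaternary GCSs were found by Li and Chu \cite{LC} and explained by Fiedler and Jedwab \cite{FJ}. No binary example of length $2^m$ is known. Lower bounds on the PMEPR of cosets of $\RM_q(1,m)$ were given by Paterson \cite{Paterson} and Schmidt \cite{Schmidt}, and Schmidt also constructed cosets with PMEPR between $2$ and $4$.

The structure of \eqref{eq:stdq} is best seen in $m$ variables \cite{FJP,PT}. Let $\T$ be the unit circle. A \emph{unimodular array of size $\bm2^{(m)}$} is given by a phase function $\theta:\{0,1\}^m\to\R/2\pi\Z$. Its generating function and its \emph{peak-to-average power ratio} are
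\[
F(z)=\sum_{x\in\{0,1\}^m}e^{i\theta(x)}z_1^{x_1}\cdots z_m^{x_m},\qquad
\PAR(\theta)=2^{-m}\max_{z\in\T^m}|F(z)|^2 .
\]
A $q$-ary array $f$ corresponds to $\theta=2\pi f/q$. Two arrays form a \emph{Golay array pair} (GAP) if $|F|^2+|G|^2=2^{m+1}$ on $\T^m$. An array is \emph{standard} if
\begin{equation}\label{eq:std}
\theta(x)=\pi\sum_{k=1}^{m-1}x_{\sigma(k)}x_{\sigma(k+1)}+\sum_{k=1}^mc_kx_k+c_0
\end{equation}
with real $c_k$. We call $\sigma(1),\dots,\sigma(m)$ its \emph{path}. Standard arrays have $\PAR\le2$ \cite{PT}. Chai, Wang and Xue \cite{CWX} determined the Walsh spectra of binary and quaternary Golay arrays, and Xue and Wang \cite{XW} then proved that every $q$-ary GAP of size $\bm2^{(m)}$ is standard.

In applications, complementarity serves to bound the peak power, and the theorem of Xue and Wang leaves open whether another method could do as well or better. In one variable it can: by Kahane's theorem \cite{Kahane}, long unimodular sequences can have PMEPR arbitrarily close to $1$. Our main result is that for arrays of size $\bm2^{(m)}$ it cannot.

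\begin{theorem}\label{thm:main}
Let $m\ge1$. Every unimodular array $\theta$ of size $\bm2^{(m)}$ has $\PAR(\theta)\ge2$. Equality holds if and only if $\theta$ is standard.
\end{theorem}

Thus the identity $|F|^2+|G|^2=2^{m+1}$ assumed in \cite{XW} can be replaced by the inequality $|F|^2\le2^{m+1}$ for a single array. There is no gap in the statement that is uniform in $m$: changing one sign in a standard binary array gives, for $m\ge3$, a non-standard array with $\PAR=2+O(2^{-m/2})$.

The next two theorems concern sequences. They place no restriction on the algebraic degree of $f$.

\begin{theorem}\label{thm:coset}
Let $m\ge2$, $q\ge2$ and $f:\{0,1\}^m\to\Z_q$.

1) The coset $f+\RM_q(1,m)$ has PMEPR at least $2\cos^{2m-2}(\pi/(4q))$.

2) There is a number $q_0(m)$ such that, for $q\ge q_0(m)$, this coset has PMEPR at most $2$ if and only if $q$ is even and $f$ is standard.
\end{theorem}

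\begin{theorem}\label{thm:four}
Let $m\ge2$ and $f:\{0,1\}^m\to\Z_4$. Every sequence in $f+\RM_4(1,m)$ is a quaternary GCS if and only if $f$ is standard.
\end{theorem}

In Theorem \ref{thm:four} the partners of different sequences in the coset need not be related to one another. We do not compute $q_0(m)$, and we do not decide whether an individual binary GCS of length $2^m$ can be non-standard.

The inequality in Theorem \ref{thm:main} is a short application of the method of conditional expectations \cite{AS}, used for two quantities at once. The main work is the case of equality, where complementary pairs have to be recovered from an inequality. The factorization argument of \cite{XW} then completes the proof.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary}

We begin with the well-known matrix form of a standard array; see for example \cite{PT}. It follows by expanding the product.

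\begin{property}\label{pty:word}
Let
\[
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
E(z)=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad
U(z)=HE(z_1)H\cdots HE(z_m)H .
\]
The array $\pi\sum_kx_kx_{k+1}$ has generating function $2^{(m+1)/2}U(z)_{11}$.
\end{property}

The matrix $U(z)$ is unitary on $\T^m$. Every standard array arises from this one by permuting and rotating the variables and multiplying by a unimodular constant. Hence standard arrays have $\PAR\le2$.

The next lemma is the theorem of Xue and Wang \cite{XW}, stated for unimodular entries. We include their argument to show that roots of unity are not needed. For a function $h$ on $\{0,1\}^n$, write $[h]F$ for the polynomial obtained from $F$ by multiplying the coefficient of $z^x$ by $(-1)^{h(x)}$.

\begin{lemma}\label{lem:XW}
If $(F,G)$ is a unimodular GAP of size $\bm2^{(n)}$, $n\ge1$, then $F$ is standard, and for one orientation of its path $G=\omega[x_{\sigma(1)}]F$ with $|\omega|=1$.
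\end{lemma}
\begin{proof}
We use induction on $n$; a GAP in no variables is a pair of unimodular constants. Write $F=F_0+z_nF_1$ and $G=G_0+z_nG_1$. Then $F_1\overline{F_0}+G_1\overline{G_0}=0$ on the torus. Let $C=\gcd(F_0,G_0)$, $F_0=AC$ and $G_0=BC$. Since $F_0$ and $G_0$ have degree one in each variable, $A$ and $B$ involve one set of variables and $C$ involves the rest. After scaling, all three have unimodular coefficients.

Let $A^*$ and $B^*$ be the conjugate reversals of $A$ and $B$. They are coprime and $F_1A^*+G_1B^*=0$. So $F_1=B^*D$ and $G_1=-A^*D$, where $D$ is a unimodular array in the variables of $C$. Now $(|A|^2+|B|^2)(|C|^2+|D|^2)$ is constant, and its two factors involve disjoint variables. Hence $(A,B)$ and $(C,D)$ are GAPs.

By induction, $A$ has a path from $j$ to $j'$ with $B=\omega[x_j]A$, and $C$ has a path starting at $l$ with $D$ proportional to $[x_l]C$. From \eqref{eq:std}, $A^*$ is proportional to $[x_j+x_{j'}]A$. Also $B^*=-\overline\omega[x_j]A^*$. Therefore $F_1$ is proportional to $[x_{j'}+x_l]F_0$, so $F$ is standard with path $j,\dots,j',n,l,\dots$, and $G=\omega[x_j]F$. If $C$ is constant, omit $l$. If $A$ is constant and $B=\omega A$, omit $j,\dots,j'$; then $G=\omega[x_n]F$ and the path starts at $n$.
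\end{proof}

A complex polynomial is \emph{multilinear} if it has degree at most one in each $z_k$. Its norm $\|a\|$ is the $\ell^2$ norm of its coefficients. Write $z_k=\xi_k+i\eta_k$. A real polynomial in the $\xi_k,\eta_k$ is \emph{multi-affine} if it has degree at most one in each pair $(\xi_k,\eta_k)$. Such a polynomial is determined by its values on $\T^n$, and we regard it as a function on the closed polydisc $\cD^n$. Setting $z_k=0$ in it is the same as averaging over $z_k\in\T$. For a set $S$ of indices, $z_S$ denotes the variables indexed by $S$, and $h^S$ denotes $h$ with all other variables set to zero.

If $a$ is multilinear, then $|a|^2$ agrees on $\T^n$ with a unique multi-affine polynomial, whose value at $0$ is $\|a\|^2$.

\begin{lemma}\label{lem:greedy}
Let $g,h$ be multi-affine and $\gamma\in\cD^n$. There is $z\in\T^n$ with $g(z)\ge g(\gamma)$ and $h(z)\ge h(\gamma)$.
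\end{lemma}
\begin{proof}
With the other variables fixed, $g$ and $h$ are affine functions of $z_k\in\R^2$. Any two linear forms on $\R^2$ are both nonnegative along some ray. Move $z_k$ in that direction until it lies on $\T$, and do this for each $k$ in turn.
\end{proof}

Taking $\gamma=0$ gives, for all multilinear $a$ and $b$,
\begin{equation}\label{eq:basic}
\max_{\T^n}(|a|+|b|)\ge\|a\|+\|b\| .
\end{equation}

We call a pair $(a,b)$ of multilinear polynomials \emph{tight} if $\|a\|=\|b\|=1$ and $|a|+|b|\le2$ on $\T^n$. Let $p$ and $r$ be the multi-affine polynomials that extend $|a|^2$ and $|b|^2$. Define $Y$, $W$ and $\Delta$ by
\[
p=1+Y+W,\qquad r=1-Y+W,\qquad \Delta=Y^2-4W .
\]

\begin{property}\label{pty:tight}
Let $(a,b)$ be tight.

1) $Y(0)=W(0)=0$, and $\Delta\ge0$ on $\cD^n$.

2) If $\gamma\in\cD^n$, $Y(\gamma)=W(\gamma)=0$ and $|\gamma_k|<1$, then $W$ remains zero when the $k$-th coordinate of $\gamma$ is changed arbitrarily.

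3) If $\gamma\in\T^S$ and $Y^S(\gamma)=W^S(\gamma)=0$, then substituting $z_S=\gamma$ in $(a,b)$ gives a tight pair in the remaining variables.
\end{property}
\begin{proof}
1) Lemma \ref{lem:greedy}, applied to $(-p,-r)$ and to $(p,r)$, shows that $p,r\ge0$ and $\sqrt p+\sqrt r\le2$ on $\cD^n$. Now use the identity
\[
4\Delta=\bigl(4-(\sqrt p+\sqrt r)^2\bigr)\bigl(4-(\sqrt p-\sqrt r)^2\bigr).
\]

2) The function $\Delta$ has a minimum at $\gamma$, so its gradient in $z_k$ vanishes. This gradient is $-4$ times that of $W$, and $W$ is affine in $z_k$.

3) The squared norms after the substitution are $p^S(\gamma)=r^S(\gamma)=1$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $u$ be multi-affine in $z_L$, $L\neq\varnothing$. Suppose that $u(0)=0$ and that the linear term $\xi_k$ has a nonzero coefficient in $u$ for every $k\in L$. Then $u$ is irreducible. Moreover, a multi-affine polynomial $h(z_L)$ that vanishes at all zeros of $u$ near $0$ is a constant multiple of $u$.
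\end{lemma}
\begin{proof}
Suppose that $u=u_1u_2$ with $u_1(0)=0$. The factors involve disjoint sets of variables $z_k$. If $u_2$ involved $z_k$, then $u^{\{k\}}=0$, contrary to the hypothesis. So $u_2$ is constant.

Fix $k\in L$ and write $u=\alpha\xi_k+u'$, $h=\alpha'\xi_k+h'$, where $\alpha,\alpha'$ do not involve $z_k$ and $u',h'$ do not involve $\xi_k$. As $\alpha(0)\neq0$, we can solve $u=0$ for $\xi_k$ near $0$. This gives $\alpha h'=\alpha'u'$, and so $\alpha h=\alpha'u$. Since $u$ does not divide $\alpha$, it divides $h$. The quotient has degree zero in every variable.
\end{proof}

When $h$ involves further variables, we apply Lemma \ref{lem:div} to each of its coefficients.

Finally, for $z_k=e^{i\psi_k}$ put $\alpha_k=\cos(\psi_k/2-\pi/4)$ and $\beta_k=\cos(\psi_k/2+\pi/4)$. Then
\begin{equation}\label{eq:half}
2\alpha_k^2=1+\eta_k,\qquad 2\beta_k^2=1-\eta_k,\qquad 2\alpha_k\beta_k=\xi_k .
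\end{equation}
For multilinear $a$, the function $\tilde a=a\prod_ke^{-i\psi_k/2}$ is a form with complex coefficients that is linear in each real pair $(\alpha_k,\beta_k)$. It satisfies $|\tilde a|=|a|$.

\subsection{The Proof}

We say that a tight pair \emph{splits} if the indices can be partitioned into sets $L$ and $R$, possibly empty, such that
\[
Y=u+v,\qquad W=uv,
\]
where $u(z_L)$ and $v(z_R)$ are multi-affine and $u(0)=v(0)=0$. Then necessarily $u=Y^L$ and $v=Y^R$.

\begin{proposition}\label{pro:split}
Every tight pair splits.
\end{proposition}

We first deduce Theorem \ref{thm:main}. Write $F=F_0+z_mF_1$. The maximum of $|F|$ over $z_m$ is $|F_0|+|F_1|$, and $\|F_0\|=\|F_1\|=2^{(m-1)/2}$. So \eqref{eq:basic} gives $\PAR\ge2$. By Property \ref{pty:word}, standard arrays attain this bound.

Conversely, let $\PAR=2$. Then $(a,b)=2^{-(m-1)/2}(F_0,F_1)$ is tight, and Proposition \ref{pro:split} gives
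\[
|a|^2=(1+u)(1+v),\qquad |b|^2=(1-u)(1-v)
\]
on the torus. These are identities of Laurent polynomials. By unique factorization, each irreducible factor of $a$ or $b$ involves only $z_L$ or only $z_R$. Thus $a=A(z_L)C(z_R)$ and $b=B(z_L)D(z_R)$, where we take all four factors to have norm $1$. Averaging over $z_R$ and over $z_L$ gives
\[
|A|^2=1+u,\quad |B|^2=1-u,\quad |C|^2=1+v,\quad |D|^2=1-v .
\]
The coefficients of $a$ all have the same modulus, as do those of $b$, so the same is true of each factor. Hence $(A,B)$ and $(C,D)$ are, up to scale, unimodular GAPs.

By Lemma \ref{lem:XW}, $A$ and $C$ are standard with paths starting at some $j$ and $l$, and $F_1$ is proportional to $[x_j+x_l]F_0$. (If $L$ or $R$ is empty, omit the corresponding term.) So $F$ is standard: its path is obtained by joining $m$ to $j$ and to $l$. This proves Theorem \ref{thm:main}.

\medskip
It remains to prove Proposition \ref{pro:split}. We use induction on the number $n$ of variables.

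\medskip\noindent
Basic Step: For $n=0$ we have $Y=W=0$.

\medskip\noindent
Inductive Step: Let $(a,b)$ be tight in $n\ge1$ variables, and assume that all tight pairs in fewer variables split. By Property \ref{pty:tight}, $W$ has no linear terms. After rotating the variables, the linear part of $Y$ is $\sum_ks_k\xi_k$ with $s_k\ge0$. Also $s_k\le1$, because $p^{\{k\}}\ge0$.

Suppose first that some $s_k$ is zero. Then each substitution $z_k=\omega\in\T$ gives a tight pair, which splits. Infinitely many $\omega$ give the same partition $L,R$ of the other indices. Put $u=Y^{L\cup\{k\}}$ and $v=Y^{R\cup\{k\}}$. The identities $Y=u+v$ and $W=uv$ hold for infinitely many values of $z_k$, and hence on all of $\T^n$. As a trigonometric polynomial in $z_k$, the function $W$ has degree at most one. So one of $u,v$ does not depend on $z_k$, and $(a,b)$ splits.

From now on all $s_k$ are positive, and we put $t_k=s_k\xi_k$. The quadratic part of $\Delta$ at $0$ is positive semidefinite and contains no term $\eta_k^2$. It therefore does not involve any $\eta_k$. Consequently the quadratic part of $W$ has the form $\sum_{k<l}c_{kl}t_kt_l$, and that of $\Delta$ is
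\[
\sum_kt_k^2+2\sum_{k<l}(1-2c_{kl})t_kt_l .
\]
Thus the numbers $1-2c_{kl}$ are the inner products of $n$ unit vectors, and $0\le c_{kl}\le1$. Put two indices in the same \emph{class} if their vectors are equal. Then $c_{kl}=0$ exactly when $k$ and $l$ are in the same class, and $c_{kl}$ depends only on the classes of $k$ and $l$.

\begin{proposition}\label{pro:class}
Let $L$ be a nonempty subset of a class and $u=Y^L$. Let $l$ be outside this class, and let $c=c_{kl}$ for $k\in L$.

1) $W^L=0$.

2) $W^{L\cup\{l\}}=c\,u\,t_l$.

3) If $\gamma\in\cD^L$ and $u(\gamma)=0$, then $Y^{L\cup\{l\}}(\gamma,z_l)=\kappa t_l$ for some $\kappa\ge c$.

\noindent Part 1) also holds when there is only one class.
\end{proposition}
\begin{proof}
1) Otherwise take a minimal $S\subseteq L$ with $W^S\neq0$. Then $W^S$ is homogeneous of degree one in each $z_k$, $k\in S$, and $|S|\ge3$. Near $0$, the zeros of $Y^S$ form a smooth hypersurface on which $W^S\le0$. By homogeneity, $W^S\le0$ on its tangent hyperplane $\sum_{k\in S}t_k=0$.

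The coordinate $\eta_k$ is free on this hyperplane, so its coefficient in $W^S$ vanishes there. That coefficient does not involve $z_k$, and so it vanishes identically. Thus $W^S$ is a nonzero multiple of $\prod_{k\in S}t_k$. For $|S|\ge3$ this product takes both signs on the hyperplane, a contradiction.

2) By 1) and Property \ref{pty:tight}, $W^{L\cup\{l\}}(\gamma,z_l)$ vanishes identically at every zero $\gamma\in\cD^L$ of $u$. By Lemma \ref{lem:div}, $W^{L\cup\{l\}}=u\,g(z_l)$. Comparing the linear and quadratic parts gives $g=ct_l$.

3) Write $Y^{L\cup\{l\}}=u+w(z_L;z_l)$, where $w$ is real-linear in $z_l$. Take points $\gamma'\in\cD^L$ tending to $\gamma$ with $u(\gamma')\ne0$. Put $z_l=u(\gamma')y$ for a fixed complex $y$. Dividing $\Delta^{L\cup\{l\}}\ge0$ by $u(\gamma')^2$ and passing to the limit gives
\[
(1+w(\gamma;y))^2\ge4cs_l\Re y\qquad\text{for all }y\in\mathbb C .
\]
The kernel of $w(\gamma;\cdot)$ must therefore be the line $\Re y=0$. So $w(\gamma;y)=\kappa s_l\Re y$ with $\kappa\ne0$. The choices $s_ly=-1/\kappa$ and $s_ly=1/\kappa$ give $\kappa>0$ and $\kappa\ge c$.
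\end{proof}

Note also that each substitution $z_k=\pm i$ gives a tight pair, by Property \ref{pty:tight}.

\begin{proposition}\label{pro:two}
There are at most two classes.
\end{proposition}
\begin{proof}
Suppose that $1,2,3$ lie in different classes. Let $S=\{1,2,3\}=\{h,j,k\}$. The average of $W^S$ over $z_h=\pm i$ is $c_{jk}t_jt_k\ne0$. So we can choose $\varepsilon_h\in\{\pm i\}$ such that $W^S$ does not vanish identically for $z_h=\varepsilon_h$.

The tight pair obtained from $z_h=\varepsilon_h$ splits by induction, and $j,k$ must lie in different parts. By Proposition \ref{pro:class} with $L=\{h\}$, on $z_h=\varepsilon_h$ we have
\[
Y^S=\kappa_jt_j+\kappa_kt_k,\qquad W^S=\kappa_j\kappa_kt_jt_k,\qquad \Delta^S=(\kappa_jt_j-\kappa_kt_k)^2
\]
with $\kappa_j,\kappa_k>0$. Here $\Delta^S=(Y^S)^2-4W^S$.

Make such a choice for each $h\in S$. The $t_j$ are local coordinates on $\T^3$ at $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$. Each $\kappa_j$ equals $\partial Y^S/\partial t_j$ at this point, so it does not depend on $h$. We know $\Delta^S$ on the three coordinate planes. Hence its Taylor expansion begins with
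\[
\sum_j\kappa_j^2t_j^2-2\sum_{j<k}\kappa_j\kappa_kt_jt_k .
\]
This is negative when $\kappa_1t_1=\kappa_2t_2=\kappa_3t_3\neq0$, contradicting $\Delta\ge0$.
\end{proof}

If there is one class, then $W=0$ and the pair splits with $R=\varnothing$. So let there be two classes $L$ and $R$. Put $u=Y^L$, $v=Y^R$ and $c=c_{kl}\in(0,1]$, where $k\in L$ and $l\in R$.

\begin{proposition}\label{pro:shape}
There are multi-affine $K(z_L)$ and $K'(z_R)$ with $K(0)=K'(0)=1$ such that
\[
W=cuv,\qquad Y=Kv+K'u .
\]
\end{proposition}
\begin{proof}
Let $\gamma$ be a zero of $u$ with $|\gamma_k|\le1/3$ for all $k\in L$. Treat the variables of $L$ one at a time. Through $\gamma_k$ there is a chord of the disc along which $u$ is constant, and $\gamma_k$ is a convex combination of its endpoints with weights at least $1/3$. In this way we obtain zeros $\gamma^{(j)}\in\T^L$ of $u$ and weights $\lambda_j\ge3^{-|L|}$ such that
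\begin{equation}\label{eq:design}
h(\gamma)=\sum_j\lambda_jh(\gamma^{(j)})\qquad\text{for all multi-affine }h(z_L).
\end{equation}

Each substitution $z_L=\gamma^{(j)}$ gives a tight pair, which splits by induction. By Proposition \ref{pro:class}, the linear part of $Y(\gamma^{(j)},\cdot)$ is $\sum_{l\in R}\kappa_lt_l$ with all $\kappa_l\ge c$. Let $h(z_L)$ be the sum of the coefficients of the monomials $t_lt_{l'}$, $l<l'$ in $R$, in $W$ regarded as a polynomial in $z_R$. If both parts of the splitting are nonempty, then $h(\gamma^{(j)})\ge c^2$. Otherwise $W(\gamma^{(j)},\cdot)=0$ and $h(\gamma^{(j)})=0$.

Since $W^R=0$, we have $h(0)=0$. So $h(\gamma)<3^{-|L|}c^2$ for $\gamma$ near $0$. By \eqref{eq:design}, the second alternative then holds for every $j$, and $W(\gamma,\cdot)=0$. Lemma \ref{lem:div} gives $W=u\,g(z_R)$. Proposition \ref{pro:class}, with the classes interchanged, gives $W^{R\cup\{k\}}=cvt_k$ for $k\in L$. Hence $g=cv$.

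Next let $\gamma$ be a zero of $u$ near $0$, and let $\delta$ be a zero of $Y(\gamma,\cdot)$ near $0$. Both $Y$ and $W$ vanish at $(\gamma,\delta)$. The polynomial $u$ is not constant in $z_k$ at $\gamma$, so Property \ref{pty:tight} gives $v(\delta)=0$. By Proposition \ref{pro:class}, Lemma \ref{lem:div} applies to $Y(\gamma,\cdot)$, and shows that it is proportional to $v$.

Fix $l\in R$ and let $K(z_L)$ be the coefficient of $t_l$ in $Y^{L\cup\{l\}}$. Then $K(0)=1$, and $Y-Kv$ vanishes at the zeros of $u$ near $0$. So $Y-Kv=K'u$ by Lemma \ref{lem:div}. Setting $z_R=0$ gives $K'(0)=1$.
\end{proof}

We now use in an essential way that $p$ and $r$ are squared moduli of single polynomials.

\begin{proposition}\label{pro:end}
We have $c=1$ and $Y=u+v$.
\end{proposition}
\begin{proof}
\emph{The case $n=2$.} By Proposition \ref{pro:class}, $Y$ and $W$ vanish at the four points $(\pm i,\pm i)$. So the coefficients of
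\[
\tilde a=a_{++}\alpha_1\alpha_2+a_{+-}\alpha_1\beta_2+a_{-+}\beta_1\alpha_2+a_{--}\beta_1\beta_2
\]
have modulus one. Write $a_{\epsilon\epsilon'}=\exp i\bigl(g_0+(\epsilon g_1+\epsilon'g_2+\epsilon\epsilon'd)/2\bigr)$ with $g_0,g_1,g_2,d$ real. By \eqref{eq:half}, the coefficients of $\xi_1$, $\xi_2$ and $\xi_1\xi_2$ in $p$ are
\[
s_1=\cos g_1\cos d,\qquad s_2=\cos g_2\cos d,\qquad \cos g_1\cos g_2=\frac{s_1s_2}{\cos^2d}.
\]
In the same way, the coefficient of $\xi_1\xi_2$ in $r$ is $s_1s_2/\cos^2d'$ for some $d'$. The average of the two is $cs_1s_2$, and $c\le1$. Hence $c=1$ and $\sin d=\sin d'=0$.

It follows that $a_{++}a_{--}=a_{+-}a_{-+}$. So $a$ is a product of polynomials in one variable, and $p=(1+t_1)(1+t_2)$. Likewise $r=(1-t_1)(1-t_2)$, and so $Y=t_1+t_2$.

\smallskip
\emph{The case $n\ge3$.} We may assume $|R|\ge2$. For $l\in R$, the average of $v$ over $z_l=\pm i$ is nonzero. Choose $\varepsilon_l\in\{\pm i\}$ such that $v_l=v|_{z_l=\varepsilon_l}$ is nonzero, and put $K'_l=K'|_{z_l=\varepsilon_l}$. Note that $v_l(0)=0$. The tight pair obtained from $z_l=\varepsilon_l$ splits, so
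\[
Kv_l+K'_lu=u'+v',\qquad cuv_l=u'v',
\]
where $u'$ and $v'$ involve disjoint variables.

Since $u$ is irreducible, we may assume that it divides $u'$. Then $v'$ does not involve $z_L$. Setting $z_L=0$ gives $v'=v_l$, and hence $u'=cu$. Therefore
\[
(K-1)v_l=(c-K'_l)u ,
\]
so $K-1=\nu u$ for a constant $\nu$. Replacing $(K,K')$ by $(1,K'+\nu v)$, we may assume that $K=1$. The last identity then gives
\begin{equation}\label{eq:Kc}
K'_l=c\qquad\text{for every }l\in R.
\end{equation}
If $|L|\ge2$, the same argument with the classes interchanged gives $K'=1+\nu'v$. Since $v_l$ is not constant, \eqref{eq:Kc} forces $\nu'=0$ and $c=1$, as required.

It remains to treat $L=\{1\}$, where $u=t_1$. Fix $l\in R$. By \eqref{eq:Kc},
\[
K'-c=h_1\bigl(1-\Re(\overline{\varepsilon_l}z_l)\bigr)+h_2\xi_l ,
\]
where $h_1,h_2$ depend only on the other variables of $R$. Give those variables values inside the disc with $0<|v_l|<cs_1$; this is possible on a nonempty open set. Then choose $z_1$ with $cu=v_l$. The function $\Delta=(v+K'u)^2-4cuv$ vanishes at $z_l=\varepsilon_l$. Its derivative there along the circle, with respect to $\xi_l$, is $4uv_lh_2$. Since $\Delta\ge0$, we get $h_2=0$ on an open set, and so identically.

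This holds for every $l\in R$, and $K'(0)=1$. Hence
\[
K'=c+(1-c)\Pi,\qquad \Pi=\prod_{l\in R}\bigl(1-\Re(\overline{\varepsilon_l}z_l)\bigr),
\]
and therefore $p=(1+v)(1+cu)+(1-c)\Pi u$. Write $\tilde a=a_+\alpha_1+a_-\beta_1$. By \eqref{eq:half}, on the torus
\[
|a_+|^2=|a_-|^2=1+v,\qquad \Re(a_+\overline{a_-})=s_1\bigl(c(1+v)+(1-c)\Pi\bigr).
\]
Suppose that $c<1$. Choose $\mu$ with $|\mu|=1$ and $\Re\mu=cs_1$, so that $\mu\neq\overline\mu$. Using $1+\mu^2=2\mu cs_1$, we obtain
\[
(a_--\mu a_+)\,\overline{(a_--\overline\mu a_+)}=-2\mu s_1(1-c)\Pi .
\]
By \eqref{eq:half}, $\Pi=2^{|R|}\Lambda^2$, where $\Lambda$ is a product of one of $\alpha_l,\beta_l$ for each $l\in R$. The two factors on the left are linear in each pair $(\alpha_l,\beta_l)$. By unique factorization of forms, each is a constant multiple of $\Lambda$. Since $\mu\ne\overline\mu$, so is $a_+$. Thus $1+v$ is a multiple of $\Pi$. This is impossible, because $v$ contains the term $s_l\xi_l$ and $\Pi$ does not involve $\xi_l$. Hence $c=1$ and $K'=1$.
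\end{proof}

Propositions \ref{pro:shape} and \ref{pro:end} show that $(a,b)$ splits. This completes the induction, and with it the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:coset}}

\subsection{Preliminary}

\begin{lemma}\label{lem:round}
For $f:\{0,1\}^m\to\Z_q$ and $\theta=2\pi f/q$,
\[
\cos^{2m-2}\Bigl(\frac\pi{4q}\Bigr)\PAR(\theta)\le\PMEPR\bigl(f+\RM_q(1,m)\bigr)\le\PAR(\theta).
\]
\end{lemma}
\begin{proof}
The PMEPR of the coset is the maximum of $2^{-m}|F|^2$ over the points $(\zeta^{c_1}z,\zeta^{c_2}z^2,\dots,\zeta^{c_m}z^{2^{m-1}})$ with $z\in\T$ and $c_k\in\Z_q$. These are exactly the points of $\T^m$ with $z_k^{2q}=z_{k+1}^q$ for all $k<m$. This gives the upper bound.

For the lower bound, start at a maximum of $|F|$ on $\T^m$. Keep $z_m$, and adjust $z_{m-1},\dots,z_1$ in this order. Once $z_{k+1}$ is fixed, there are $2q$ equally spaced admissible values of $z_k$. At one of them a linear polynomial $g_0+g_1z_k$ has modulus at least $(|g_0|+|g_1|)\cos(\pi/(4q))$. So each adjustment multiplies $|F|$ by at least $\cos(\pi/(4q))$.
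\end{proof}

For a unit vector $\bm n\in\R^3$ put
\[
P(\bm n)=\begin{pmatrix}n_3&n_1-in_2\\ n_1+in_2&-n_3\end{pmatrix}.
\]
Then $P(\bm n)P(\bm n')=(\bm n\cdot\bm n')I+iP(\bm n\times\bm n')$, where $P$ is extended linearly. Since $iP(\bm n)\in SU(2)$, a product of these matrices has real trace if it has an even number of factors, and purely imaginary trace otherwise.

\begin{lemma}\label{lem:polygon}
Let $T\subseteq\{0,1,\dots,m\}$ have odd size at least $3$. There are unit vectors $\bm n_0,\dots,\bm n_m$, each orthogonal to the next and $\bm n_m$ orthogonal to $\bm n_0$, such that $\tr\prod_{j\in T}P(\bm n_j)\ne0$, the product being taken in increasing order.
\end{lemma}
\begin{proof}
Two orthogonal unit vectors can be joined by any positive number of steps between orthogonal unit vectors: use their cross product for two steps, and go back and forth to add two more. So it suffices to find a cyclic sequence of $|T|$ vectors with the stated properties.

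For $|T|=3$ take the coordinate vectors, which give trace $2i$. For $|T|=5$ take
\[
(1,0,0),\quad(0,1,0),\quad\tfrac1{\sqrt2}(1,0,1),\quad\tfrac1{\sqrt3}(-1,-1,1),\quad\tfrac1{\sqrt2}(0,1,1),
\]
which give trace $-i/\sqrt3$. Replacing a vector $\bm n$ by $\bm n,\bm n',\bm n,\bm n',\bm n$ with $\bm n'\perp\bm n$ adds four to the length and only changes the sign of the product.
\end{proof}

\subsection{The Proof}

Part 1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:round}. For part 2) we need to know that $\PAR$ grows linearly as we move away from the standard arrays. For $S\subseteq\{1,\dots,m\}$ let $\chi_S(x)=(-1)^{\sum_{k\in S}x_k}$. Let $V$ be the real span of the $\chi_S$ with $|S|\ge2$, with the supremum norm. It is a complement to the space of real affine functions.

\begin{proposition}\label{pro:sharp}
There is $\epsilon=\epsilon(m)>0$ such that
\[
\PAR(\theta+\varphi)\ge2+\epsilon\|\varphi\|_\infty
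\]
for every standard $\theta$ and every $\varphi\in V$ with $\|\varphi\|_\infty\le\epsilon$.
\end{proposition}
\begin{proof}
By permuting and rotating the variables, we may take $\theta=\pi\sum_kx_kx_{k+1}$. Let $F$ be its generating function, and let $\mathcal Z$ be the set where $|F|^2=2^{m+1}$. Let $\nu_S$ negate the variables in $S$, and put
\[
g_S(z)=\Im\bigl(F(\nu_Sz)\overline{F(z)}\bigr).
\]
For $\varphi=\sum\varphi_S\chi_S$, the generating function $F_\varphi$ of $\theta+\varphi$ satisfies
\[
|F_\varphi|^2=|F|^2-2\sum_S\varphi_Sg_S+O(\|\varphi\|_\infty^2)
\]
uniformly on $\T^m$. By homogeneity and compactness of the unit sphere of $V$, it is enough to show that $g=\sum\varphi_Sg_S$ takes a negative value on $\mathcal Z$ whenever $\varphi\ne0$.

Suppose that $g\ge0$ on $\mathcal Z$. Let $\iota_k$ conjugate $z_k$ and negate those of $z_{k-1},z_{k+1}$ that exist. The $\iota_k$ are commuting involutions, and they commute with each $\nu_S$. The substitution $x_k\mapsto1-x_k$ shows that $F(\iota_kz)=\overline{z_k}F(z)$. Hence $\iota_k$ preserves $\mathcal Z$, and $g_S(\iota_kz)$ equals $-g_S(z)$ if $k\in S$ and $g_S(z)$ otherwise.

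So the $g_S$ belong to distinct nontrivial characters of the group generated by the $\iota_k$. The average of $g$ over each orbit is zero, and therefore $g=0$ on $\mathcal Z$. Separating the characters, each $\varphi_Sg_S$ vanishes on $\mathcal Z$. It remains to show that $g_S$ does not vanish identically on $\mathcal Z$ when $|S|\ge2$.

In the notation of Property \ref{pty:word}, put $U_1=H$ and $U_{j+1}=U_jE(z_j)H$, so that $U_{m+1}=U(z)$. Let $P_0=E(-1)=P(0,0,1)$ and $P_j=U_jP_0U_j^{-1}$. Then $P_j=P(\bm n_j)$ for unit vectors $\bm n_j$, with $\bm n_1=(1,0,0)$. As $z_j$ runs over $\T$, the vector $\bm n_{j+1}$ runs over all unit vectors orthogonal to $\bm n_j$. The point $z$ lies in $\mathcal Z$ exactly when $U(z)$ is diagonal, that is, when $\bm n_{m+1}=\bm n_0$. Thus every cyclic sequence as in Lemma \ref{lem:polygon} comes, after a rotation of $\R^3$, from a point of $\mathcal Z$. Rotations do not change the traces in that lemma.

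Since $E(-z_j)=P_0E(z_j)$, we have $U(\nu_Sz)=P_SU(z)$, where $P_S=\prod_{j\in S}P_j$ in increasing order. On $\mathcal Z$ this gives $F(\nu_Sz)=(P_S)_{11}F(z)$. Hence
\[
g_S=2^m\Im\tr\bigl((I+P_0)P_S\bigr)=2^m\Im\tr\prod_{j\in T}P_j ,
\]
where $T$ is whichever of $S$ and $S\cup\{0\}$ has odd size. We have $|T|\ge3$, so Lemma \ref{lem:polygon} gives a point of $\mathcal Z$ where $g_S\ne0$.
\end{proof}

We now prove part 2). A standard coset has PMEPR at most $2$ by Lemma \ref{lem:round}. For the converse, a \emph{second difference} of a function on $\{0,1\}^m$ means its alternating sum over a two-dimensional face. The second differences of a standard array are $0$ or $\pi$ modulo $2\pi$, and the value $\pi$ occurs. So $2\pi f/q$ has the form \eqref{eq:std} only if $q$ is even and $f$ has the form \eqref{eq:stdq}.

Suppose that, for infinitely many $q$, some coset $f_q+\RM_q(1,m)$ has PMEPR at most $2$ while $\theta_q=2\pi f_q/q$ is not standard. Lemma \ref{lem:round} gives
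\[
\PAR(\theta_q)\le2+O(q^{-2}),
\]
where the implied constants depend only on $m$. The space of phase functions is compact and $\PAR$ is continuous. By Theorem \ref{thm:main}, the distance from $\theta_q$ to the set of standard arrays tends to zero. So $\theta_q=\theta'_q+\varphi_q$, where $\theta'_q$ is standard and $\varphi_q\to0$. Moving the affine part of $\varphi_q$ into $\theta_q'$, we may assume that $\varphi_q\in V$.

Proposition \ref{pro:sharp} now gives $\|\varphi_q\|_\infty=O(q^{-2})$. The second differences of $\varphi_q$ are integer multiples of $\pi/q$, so they all vanish when $q$ is large. Then $\varphi_q$ is affine and lies in $V$, so it is zero. This makes $\theta_q$ standard, a contradiction. Theorem \ref{thm:coset} follows.

\section{Proof of Theorem \ref{thm:four}}

\subsection{Preliminary}

We use the following extension, by Bento and Leal Duarte \cite{BL}, of a theorem of M.~Fiedler on tridiagonal matrices. We state only the case of the field $\mathbb F_2$.

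\begin{lemma}[\cite{BL}]\label{lem:BL}
Let $\Gamma$ be the adjacency matrix of a graph on $m$ vertices. If $\Gamma+D$ has rank at least $m-1$ over $\mathbb F_2$ for every diagonal matrix $D$, then the graph is a path.
\end{lemma}

Call a quaternary array of size $\bm2^{(k)}$ \emph{divisible} if its generating function takes values in $(1+i)^k\Z[i]$ at all points of $\{\pm1,\pm i\}^k$.

\begin{lemma}\label{lem:quad}
A divisible array $f$ is the sum of an affine function over $\Z_4$ and a function $2\sum_{j<l}\Gamma_{jl}x_jx_l$ with $\Gamma_{jl}\in\{0,1\}$.
\end{lemma}
\begin{proof}
Let $F=F_0+z_jF_1$ be divisible in $k$ variables. The values of $F_0+F_1$ and $F_0+iF_1$ are multiples of $(1+i)^k$. So those of $F_1$ and $F_0$ are multiples of $(1+i)^{k-1}$. Hence the restriction of $f$ to every face of the cube is divisible. Adding an affine function also preserves divisibility.

On a two-dimensional face, add an affine function to make three entries zero. Then $3+i^d$ is a multiple of $2$, where $d$ is the second difference, so $d$ is even. It follows that $f$ is affine modulo $2$. Thus $f$ is an affine function plus $2h$, with $h$ Boolean.

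On a three-dimensional face, the sum of $(-1)^h$ is a rational integer divisible by $(1+i)^3$, and hence by $4$. So $h$ has even weight on each such face. Therefore $h$ has degree at most $2$.
\end{proof}

\subsection{The Proof}

Standard cosets consist of GCSs by \cite{DJ}. Conversely, suppose that every sequence in $f+\RM_4(1,m)$ is a quaternary GCS. Let $\omega\in\{\pm1,\pm i\}^m$. Then $\alpha=F(\omega)$ is the value at $z=1$ of the polynomial of a sequence in the coset. Its partner gives $\beta\in\Z[i]$ with
\begin{equation}\label{eq:four}
|\alpha|^2+|\beta|^2=2^{m+1}.
\end{equation}

This equation forces $(1+i)^m\mid\alpha$; compare the spectral conditions in \cite{CWX}. The claim is trivial for $m=0$. For $m=1$ it holds because $|\alpha|^2\in\{0,2,4\}$. For $m\ge2$, four squares whose sum is a multiple of $8$ are all even, so we can divide $\alpha$ and $\beta$ by $2$ and use induction.

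Thus $f$ is divisible. By Lemma \ref{lem:quad} we may replace it, within its coset, by $2\sum_{j<l}\Gamma_{jl}x_jx_l$. Regard $\Gamma$ as a symmetric matrix with zero diagonal.

We finish with the usual rank computation for quadratic functions \cite{Paterson,RP}. Let $D=\operatorname{diag}(d_1,\dots,d_m)$ with $d_k\in\{0,1\}$, and put $Q(x)=f(x)+\sum_kd_kx_k$. Then
\[
Q(x\oplus y)=Q(x)+Q(y)+2x^{T}(\Gamma+D)y\pmod 4 .
\]
Let $N$ be the kernel of $\Gamma+D$ over $\mathbb F_2$. For $c\in\{0,1\}^m$ we obtain
\[
\Bigl|\sum_xi^{Q(x)}(-1)^{c\cdot x}\Bigr|^2=2^m\sum_{y\in N}i^{Q(y)}(-1)^{c\cdot y}.
\]
The map $y\mapsto i^{Q(y)}$ is a character of $N$, so the right side equals $2^m|N|$ for a suitable $c$. The left side is $|F(\omega)|^2$ for some $\omega\in\{\pm1,\pm i\}^m$, and is at most $2^{m+1}$ by \eqref{eq:four}. Hence $|N|\le2$ for every $D$. By Lemma \ref{lem:BL}, $\Gamma$ is the adjacency matrix of a path. So $f$ is standard, and Theorem \ref{thm:four} is proved.

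\begin{thebibliography}{00}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BL} A. Bento and A. Leal Duarte, ``On Fiedler's characterization of tridiagonal matrices over arbitrary fields,'' \emph{Linear Algebra Appl.}, vol. 401, pp. 467--481, 2005.

\bibitem{CWX} J. Chai, Z. Wang, and E. Xue, ``Walsh spectrum and nega spectrum of complementary arrays,'' \emph{Des. Codes Cryptogr.}, vol. 89, pp. 2663--2677, 2021.

\bibitem{DJ} J. A. Davis and J. Jedwab, ``Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 7, pp. 2397--2417, 1999.

\bibitem{FJ} F. Fiedler and J. Jedwab, ``How do more Golay sequences arise?'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 9, pp. 4261--4266, 2006.

\bibitem{FJP} F. Fiedler, J. Jedwab, and M. G. Parker, ``A multi-dimensional approach to the construction and enumeration of Golay complementary sequences,'' \emph{J. Combin. Theory Ser. A}, vol. 115, no. 5, pp. 753--776, 2008.

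\bibitem{Golay} M. J. E. Golay, ``Static multislit spectrometry and its application to the panoramic display of infrared spectra,'' \emph{J. Opt. Soc. Amer.}, vol. 41, no. 7, pp. 468--472, 1951.

\bibitem{Kahane} J.-P. Kahane, ``Sur les polyn\^omes \`a coefficients unimodulaires,'' \emph{Bull. London Math. Soc.}, vol. 12, pp. 321--342, 1980.

\bibitem{LC} Y. Li and W. B. Chu, ``More Golay sequences,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 3, pp. 1141--1145, 2005.

\bibitem{PT} M. G. Parker and C. Tellambura, ``A construction for binary sequence sets with low peak-to-average power ratio,'' Reports in Informatics 242, University of Bergen, 2003.

\bibitem{Paterson} K. G. Paterson, ``Generalized Reed--Muller codes and power control in OFDM modulation,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, no. 1, pp. 104--120, 2000.

\bibitem{RP} C. Riera and M. G. Parker, ``Generalized bent criteria for Boolean functions (I),'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 9, pp. 4142--4159, 2006.

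\bibitem{Schmidt} K.-U. Schmidt, ``On cosets of the generalized first-order Reed--Muller code with low PMEPR,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 7, pp. 3220--3232, 2006.

\bibitem{XW} E. Xue and Z. Wang, ``The $q$-ary Golay complementary arrays of size $\bm2^{(m)}$ are standard,'' arXiv preprint, July 2022.

\end{thebibliography}
\end{document}
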